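\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dB}{\dot{B}}
\newcommand{\X}{\mathcal{X}^{-1}}
\newcommand{\n}[1]{\left\|#1\right\|}

\begin{document}
\title[Non-existence of time-periodic Navier--Stokes flows on $\R^2$]
{A short proof of the non-existence of time-periodic solutions to the
Navier--Stokes equations on the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii proved that there are arbitrarily small time-periodic forces on $\R^2$
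for which the Navier--Stokes equations have no time-periodic solution that is
continuous in $\dB^0_{2,1}$ and small at some instant.
We give a short, self-contained proof.
On average over a period, the two velocity components of such a solution must
carry the same energy, whereas an energy estimate keeps the solution close to a
Stokes flow for which they do not.
The argument needs no paraproducts, no fixed point and no uniqueness theorem.
It also removes the upper bound on the period and applies to forces with zero
time average.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This note concerns a viscous incompressible fluid that fills the plane and is
driven by a force of period $T>0$ in time:
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\Pi=f,\qquad & t\in\R,\ x\in\R^2,\\
\div u=0, & t\in\R,\ x\in\R^2.
\end{cases}
\end{equation}
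Here $u=(u_1,u_2)$ is the real velocity field and $\Pi$ is the pressure.
The system is preserved by the scaling
\[
(u,\Pi,f)(t,x)\longmapsto(\lambda u,\lambda^2\Pi,\lambda^3f)(\lambda^2t,\lambda x),
\qquad\lambda>0,
\]
for which $\dB^{2/p-1}_{p,1}(\R^2)$ and $\dB^{2/p-3}_{p,1}(\R^2)$ are critical
spaces for the velocity and the force, respectively.
Fujii \cite{Fuj-per} showed that a small periodic force need not produce a small
periodic flow in these spaces. Our aim is to prove his theorem by elementary
means.

\subsection{Known results and the position of this note}
On $\R^n$ with $n\geq3$, small periodic forces do produce small periodic flows.
This is due to Maremonti \cite{Mar} for $n=3$ and to Kozono and Nakao \cite{KN}
in Lebesgue spaces. Yamazaki \cite{Yam-00} treated the critical space
$L^{n,\infty}$, and Fujii \cite{Fuj-per} treated critical Besov spaces.
On the plane, Galdi \cite{Gal} obtained periodic solutions near a non-zero
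constant flow, and Yamazaki \cite{Yam-09} obtained stationary solutions under
symmetry conditions.

The negative results on the plane that concern us are Fujii's, first for the
stationary problem \cite{Fuj-st} and then for the periodic one \cite{Fuj-per}.
The proof in \cite{Fuj-per} passes through the initial value problem.
A solution is constructed on a time interval of length about $2^{1/\delta^2}$,
where $\delta$ is the size of the force, and its second Picard iterate is shown
to grow. The remainder is obtained by a contraction in a sum of two
Chemin--Lerner type spaces, which requires paraproduct estimates with a precise
dependence on $\delta$. An unconditional uniqueness theorem then identifies this
solution with the supposed periodic one.

We argue directly on the periodic solution, over a single period.
The obstruction we use is that the matrix $\iint u\otimes u\,dx\,dt$ must be a
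multiple of the identity. Conditions of this kind are well known. They were found
by Dobrokhotov and Shafarevich \cite{DS} and by Miyakawa and Schonbek \cite{MS}
for solutions of the initial value problem that decay rapidly in space or in
time. They are related to Guillod's compatibility conditions for steady plane
flows \cite{Gui}, and Fujii \cite{Fuj-L2} enforces such a condition by symmetry
to construct non-unique steady flows in $L^2$.
The idea of taking an anisotropic force, whose self-interaction is singular at
low frequencies, comes from \cite{Fuj-st,Fuj-per}.
What we add is a short way of showing that the nonlinear correction cannot
restore isotropy.

\subsection{Main result}
Let $\PP$ be the Helmholtz projection. As in \cite{KN,Fuj-per}, a mild solution
of \eqref{eq:NS} is a field $u$ such that
\begin{equation}\label{eq:mild}
u(t)=\int_{-\infty}^te^{(t-\tau)\Delta}\PP f(\tau)\,d\tau
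-\int_{-\infty}^te^{(t-\tau)\Delta}\PP\div(u\otimes u)(\tau)\,d\tau
\end{equation}
for every $t\in\R$. The function spaces below are defined in
Section \ref{sec:pre}.

\begin{thm}[Non-existence of time-periodic solutions on $\R^2$]\label{thm:main}
Let $\varepsilon_0=1/20$. For every $\delta>0$ and every $T>0$ there is a smooth,
divergence-free, $T$-periodic force $f_\delta$ with the following properties.
\begin{enumerate}
\item For all $1\leq p\leq\infty$,
\[
f_\delta\in\widetilde C(\R;\dB^{2/p-3}_{p,1}(\R^2)),\qquad
\n{f_\delta}_{\widetilde{L^\infty}(\R;\dB^{2/p-3}_{p,1})}\leq\delta.
\]
\item The system \eqref{eq:NS} with $f=f_\delta$ has no $T$-periodic mild
solution in
\[
V(\R^2):=\Bigl\{u\in BC(\R;\dB^0_{2,1}(\R^2))\ ;\
\n{u(t_0)}_{\dB^0_{2,1}}\leq\varepsilon_0\text{ for some }t_0\in\R\Bigr\}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Three comments relate this statement to earlier work.
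\begin{enumerate}
\item The non-existence theorem of \cite{Fuj-per} (Theorem 1.5 in the arXiv
version) is the case $1\leq p\leq2$, $\delta\leq\varepsilon_0$ and
$T\leq2^{1/\delta^2}$, with an unspecified constant
$\varepsilon_0=\varepsilon_0(p)$. The class $V(\R^2)$ is the same; in particular,
smallness is assumed at one instant only.
We do not revisit the results of that paper for $n\geq3$.
\item The force may be chosen independent of time. This recovers the
non-existence of small stationary solutions proved in \cite{Fuj-st}.
\item The force may instead be chosen with least period $T$ and zero time
average. The forces in \cite{Fuj-per} have a dominant steady part.
\end{enumerate}
\end{rem}

The proof runs as follows. We take $f=\partial_tU-\Delta U$, where $U$ is a small
periodic field whose second component is at least twice as large in $L^2$ as the
first. If $u$ is a periodic solution, then $w=u-U$ satisfies
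\[
|\xi|\,|\widehat w(t,\xi)|\leq\frac1{2\pi}\sup_\tau\n{u(\tau)}_2^2 .
\]
Since $\int|\widehat w(t_0,\xi)|\,|\xi|^{-1}d\xi$ is small, $\n{w(t_0)}_2$ is a
small fraction of $\sup_\tau\n{u(\tau)}_2$, even if $\delta$ is far smaller than
$\varepsilon_0$. The energy estimate carries this bound through one period.
Hence $u$ inherits the anisotropy of $U$, which is impossible.

The two Fourier norms used here are the pseudo-measure norm of Le Jan and
Sznitman \cite{LS} and the norm of Lei and Lin \cite{LL}. Bounding the Fourier
transform of the nonlinearity by the energy is familiar from Schonbek's work
\cite{Sch}. Pairing the two norms is a pointwise counterpart of the pairing of
$\dB^0_{2,\infty}$ with $\dB^0_{2,1}$ in the uniqueness proof of \cite{Fuj-per}.

\subsection{Organization and notation}
Section \ref{sec:pre} fixes the function spaces and writes \eqref{eq:mild} in
Fourier variables. Section \ref{sec:2D} shows that periodic solutions are
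isotropic and smooth, and then proves Theorem \ref{thm:main}.

We write $\n{\cdot}_p$ for the norm of $L^p(\R^2)$, and $|\cdot|$ for the
Euclidean norm of a vector or a matrix. The Fourier transform is the unitary one,
$\widehat v(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}v(x)\,dx$. The symbol of $\PP$ is
the orthogonal projection $P(\xi)=I-\xi\otimes\xi/|\xi|^2$.

\section{Preliminaries}\label{sec:pre}

Fix a smooth function $0\leq\chi\leq1$, supported in $\{1/2\leq|\xi|\leq2\}$,
with $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi\neq0$. Let $\Delta_j$ be
the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. The Besov and
Chemin--Lerner norms are
\[
\n{v}_{\dB^s_{p,1}}=\sum_{j\in\mathbb Z}2^{sj}\n{\Delta_jv}_p,\qquad
\n{f}_{\widetilde{L^\infty}(\R;\dB^s_{p,1})}
=\sum_{j\in\mathbb Z}2^{sj}\sup_{t\in\R}\n{\Delta_jf(t)}_p,
\]
and $\widetilde C=C\cap\widetilde{L^\infty}$. As usual, $v\in\dB^0_{2,1}$ is
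identified with $\sum_j\Delta_jv\in L^2$. We have
\begin{equation}\label{eq:emb}
\n{v}_2\leq\n{v}_{\dB^0_{2,1}},\qquad
\n{v}_{\X}:=\int_{\R^2}\frac{|\widehat v(\xi)|}{|\xi|}\,d\xi
\leq3\n{v}_{\dB^0_{2,1}}.
\end{equation}
For the second bound, apply the Cauchy--Schwarz inequality to each $\Delta_jv$
and note that $\int_{2^{j-1}\leq|\xi|\leq2^{j+1}}|\xi|^{-2}d\xi=2\pi\log4<9$.

All forces in this note have the form
\begin{equation}\label{eq:force}
f=\partial_tU-\Delta U,\qquad U(t,x)=b(t)g(x),
\end{equation}
where $b$ is real, smooth and $T$-periodic, and $g$ is a real divergence-free
field with $\widehat g\in C_c^\infty(\R^2\setminus\{0\})$.
The first integral in \eqref{eq:mild} is then equal to $U(t)$.

From now on, $u\in C(\R;\dB^0_{2,1})$ denotes a $T$-periodic mild solution for
such a force. No smallness is assumed until Section \ref{sec:proof}. Set
\[
w:=u-U,\qquad m:=\sup_{t\in\R}\n{u(t)}_2<\infty,\qquad
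Q(t,\xi):=\widehat{u\otimes u}(t,\xi).
\]
Since $u\otimes u\in C(\R;L^1)$, the matrix $Q$ is continuous on $\R\times\R^2$,
including $\xi=0$. It is $T$-periodic in $t$, and $|Q|\leq m^2/(2\pi)$.
Equation \eqref{eq:mild}, whether or not it is read modulo polynomials, gives
\begin{equation}\label{eq:w}
\widehat w(t,\xi)=-i\int_{-\infty}^te^{-(t-\tau)|\xi|^2}P(\xi)Q(\tau,\xi)\xi\,d\tau
\end{equation}
for every $t$ and almost every $\xi$. We use the right-hand side as the
representative of $\widehat w$ for all $\xi\neq0$. Then $\div w=\div u=0$ and
\begin{equation}\label{eq:ode}
\partial_t\widehat w+|\xi|^2\widehat w=-iP(\xi)Q(t,\xi)\xi.
\end{equation}

\begin{lemm}\label{lemm:pm}
For all $t\in\R$ and $\xi\neq0$,
\begin{equation}\label{eq:pm}
|\xi|\,|\widehat w(t,\xi)|\leq\sup_{\tau\in\R}|Q(\tau,\xi)|\leq\frac{m^2}{2\pi}.
\end{equation}
Consequently,
\begin{equation}\label{eq:key}
\n{w(t)}_2^2\leq\frac{m^2}{2\pi}\n{w(t)}_{\X}.
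\end{equation}
\end{lemm}

\begin{proof}
In \eqref{eq:w}, use $|PQ\xi|\leq|Q|\,|\xi|$ and
$\int_{-\infty}^te^{-(t-\tau)|\xi|^2}d\tau=|\xi|^{-2}$. This gives \eqref{eq:pm}.
Multiplying \eqref{eq:pm} by $|\widehat w(t,\xi)|/|\xi|$ and integrating gives
\eqref{eq:key}.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} also covers distributional solutions. Indeed, taking the
curl of \eqref{eq:NS} and using $\div u=0$ yields \eqref{eq:ode} on
$\{\xi\neq0\}$, and \eqref{eq:w} is the only $T$-periodic solution of
\eqref{eq:ode}.
\end{rem}

\section{Two-dimensional analysis: Proof of Theorem \ref{thm:main}}\label{sec:2D}

\subsection{Isotropy of time-periodic solutions}
The obstruction comes from the fact that $|\xi|^{-1}$ is not square integrable
near the origin of $\R^2$.

\begin{prop}\label{prop:iso}
The matrix $\int_0^T\!\int_{\R^2}u\otimes u\,dx\,dt$ is a multiple of the
identity. In particular,
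\[
\int_0^T\n{u_1(t)}_2^2\,dt=\int_0^T\n{u_2(t)}_2^2\,dt.
\]
\end{prop}

\begin{proof}
Let $z(\xi)$ and $A(\xi)$ be the averages over one period of $\widehat w(t,\xi)$
and $Q(t,\xi)$, respectively. Then $z\in L^2$ and $A$ is continuous. Averaging
\eqref{eq:ode} gives $|\xi|^2z(\xi)=-iP(\xi)A(\xi)\xi$. Hence, in polar
coordinates,
\[
\int_0^\infty\left(\int_{\mathbb S^1}|P(\omega)A(r\omega)\omega|^2\,d\omega\right)
\frac{dr}{r}=\n{z}_2^2<\infty.
\]
The inner integral is continuous in $r\geq0$, so it must vanish at $r=0$.
Thus $P(\omega)A(0)\omega=0$ for all $\omega\in\mathbb S^1$. This says that every
unit vector is an eigenvector of $A(0)$, so $A(0)$ is a multiple of the identity.
Finally, $2\pi TA(0)=\int_0^T\!\int_{\R^2}u\otimes u\,dx\,dt$.
\end{proof}

\subsection{Unconditional regularity}
The next proposition justifies the energy estimate. As in \cite{FLT}, continuity
in time supplies the small factor, whatever the size of $u$.

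\begin{prop}\label{prop:reg}
We have $u,w\in C(\R;H^s)$ for every $s\geq0$. Moreover, $w\in C^1(\R;L^2)$ and
\begin{equation}\label{eq:strong}
\partial_tw-\Delta w+\PP(u\cdot\nabla)u=0.
\end{equation}
\end{prop}

\begin{proof}
Choose $R_0>0$ such that $\widehat g(\xi)=0$, and hence
$\widehat u(t,\xi)=\widehat w(t,\xi)$, for $|\xi|\geq R_0$. For $R\geq R_0$, set
\[
M(R):=\sup_{t\in\R}\sup_{|\xi|\geq R}|\xi|\,|\widehat u(t,\xi)|,\qquad
\theta(R):=\sup_{t\in\R}\int_{\R^2}\frac{|\widehat u(t,\eta)|}{\max\{|\eta|,R\}}\,d\eta.
\]
By \eqref{eq:pm}, $M(R)$ is finite. By \eqref{eq:emb}, the integral defining
$\theta(R)$ is a continuous periodic function of $t$. For each $t$ it decreases
to zero as $R\to\infty$, by dominated convergence. Dini's theorem therefore gives
$\theta(R)\to0$.

Let $|\xi|\geq2R$. If $|\eta|\leq|\xi-\eta|$, then $|\xi-\eta|\geq\max\{|\eta|,R\}$.
Using the symmetry $\eta\leftrightarrow\xi-\eta$ of the convolution, we get
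\[
|Q(\tau,\xi)|\leq\frac1\pi\int_{|\eta|\leq|\xi-\eta|}
|\widehat u(\tau,\eta)|\,|\widehat u(\tau,\xi-\eta)|\,d\eta\leq\theta(R)M(R)
\]
for all $\tau$. Together with \eqref{eq:pm}, this shows
\[
M(2R)\leq\theta(R)M(R).
\]
Given $N$, we have $\theta(R)\leq2^{-N}$ for all large $R$. Since $M$ is
non-increasing, iteration gives $M(R)=O(R^{-N})$.

Thus $u$ is bounded in every $H^s$, uniformly in time. Interpolation with
$u\in C(\R;L^2)$ gives $u,w\in C(\R;H^s)$ for every $s\geq0$. In particular,
$\Delta w$ and $\PP\div(u\otimes u)=\PP(u\cdot\nabla)u$ belong to $C(\R;L^2)$.
Integrating \eqref{eq:ode} in time now yields $w\in C^1(\R;L^2)$ and
\eqref{eq:strong}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The proof has three steps.

\smallskip
\noindent\emph{Step 1: the force.}
Take a non-zero, real, even function $\widehat\psi\in C_c^\infty(\R^2)$ supported
in $\{1\leq|\xi|\leq2,\ |\xi_1|\geq2|\xi_2|\}$. Let
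$G=(-\partial_2\psi,\partial_1\psi)$, normalized so that $\n{G}_2=1$.
Then $G$ is real and divergence-free, and $\n{G_2}_2\geq2\n{G_1}_2$. Hence
\begin{equation}\label{eq:G}
\n{G_2}_2-\n{G_1}_2\geq\frac2{\sqrt5}-\frac1{\sqrt5}=\frac1{\sqrt5}.
\end{equation}
Let $a(s)$ be either $1$ or $\cos(2\pi s)$. In both cases $|a|\leq1$ and
$\int_0^1a^2\,ds\geq1/2$. With $\lambda=T^{-1/2}$ and an amplitude $\alpha>0$ to
be fixed, define
\[
U(t,x):=\alpha\,a(\lambda^2t)\,\lambda G(\lambda x),\qquad
f_\delta:=\partial_tU-\Delta U.
\]
This force has the form \eqref{eq:force}. It is steady for the first choice of
$a$, and it has least period $T$ and zero time average for the second.
By scaling,
\begin{equation}\label{eq:U}
\n{U(t)}_2\leq\alpha,\qquad
\n{U(t)}_{\X}\leq\alpha\n{G}_{\X},\qquad
\n{\nabla U(t)}_\infty\leq\frac{\alpha}{T}\n{\nabla G}_\infty.
\end{equation}

Below, $C$ and $C_0$ are independent of $\alpha$, $T$ and $p$.
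Scaling and the boundedness of $\Delta_j$ on $L^p$ give
$\n{\Delta_jf_\delta(t)}_p\leq C\alpha\lambda^{3-2/p}$. Moreover,
$\Delta_jf_\delta=0$ unless $\lambda/2\leq2^j\leq4\lambda$, which leaves at most
four values of $j$. Therefore
\[
\n{f_\delta}_{\widetilde{L^\infty}(\R;\dB^{2/p-3}_{p,1})}\leq C_0\alpha
\qquad(1\leq p\leq\infty).
\]
Continuity in time is clear, since $f_\delta$ is a combination of
$G(\lambda\,\cdot)$ and $(\Delta G)(\lambda\,\cdot)$ with smooth coefficients.
Because $3\varepsilon_0/(2\pi)=3/(40\pi)<1/36$, we can fix $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
C_0\alpha\leq\delta,\qquad
\frac{3\varepsilon_0+\alpha\n{G}_{\X}}{2\pi}+2\alpha\n{\nabla G}_\infty\leq\frac1{36}.
\end{equation}
This proves assertion (1).

\smallskip
\noindent\emph{Step 2: a solution stays close to $U$.}
Suppose that $u$ is a $T$-periodic mild solution with
$\n{u(t_0)}_{\dB^0_{2,1}}\leq\varepsilon_0$. Put $W:=\sup_t\n{w(t)}_2<\infty$, so
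that $m\leq\alpha+W$. By \eqref{eq:key}, \eqref{eq:emb} and \eqref{eq:U},
\[
\n{w(t_0)}_2^2\leq\frac{3\varepsilon_0+\alpha\n{G}_{\X}}{2\pi}\,(\alpha+W)^2.
\]
Take the $L^2$ inner product of \eqref{eq:strong} with $w$. Since $\PP w=w$ and
$\int(u\cdot\nabla)w\cdot w\,dx=0$, we obtain
\[
\frac{d}{dt}\n{w}_2^2+2\n{\nabla w}_2^2
=-2\int_{\R^2}(u\cdot\nabla)U\cdot w\,dx
\leq\frac{2\alpha}{T}\n{\nabla G}_\infty(\alpha+W)^2.
\]
Integrate from $t_0$ to any $t\in[t_0,t_0+T]$. By periodicity and
\eqref{eq:alpha}, it follows that $W^2\leq(\alpha+W)^2/36$, that is,
\begin{equation}\label{eq:W}
W\leq\frac{\alpha}{5}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.}
Consider the norm $[v]:=\bigl(T^{-1}\int_0^T\n{v(t)}_2^2\,dt\bigr)^{1/2}$.
Proposition \ref{prop:iso} gives $[u_1]=[u_2]$. By \eqref{eq:G}, the triangle
inequality and \eqref{eq:W},
\[
\frac{\alpha}{\sqrt{10}}\leq[U_2]-[U_1]\leq[w_1]+[w_2]\leq\sqrt2\,W
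\leq\frac{\sqrt2}{5}\,\alpha.
\]
This is false, since $1/10>2/25$. Hence no such $u$ exists, which proves
assertion (2). \qed

\begin{rem}
The Besov norm of $u$ was used only through \eqref{eq:emb}. The same proof
therefore excludes every $T$-periodic solution $u\in C(\R;L^2\cap\X)$ such that
$\n{u(t_0)}_{\X}\leq3/20$ for some $t_0$.
\end{rem}

\end{document}
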